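\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Branching rules for irreducible representations of $\GL(3)$]{Branching rules for the irreducible representations of $\GL(3)$ over a $p$-adic field}
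\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any non-archimedean local field and $\R$ its ring of integers. We decompose into irreducibles the restriction to $\GL(3,\R)$ of every irreducible smooth representation of $\GL(3,F)$, and of every principal series representation. For a generic representation, the constituents are indexed by characters of the higher unit groups together with an integer, and their levels and multiplicities are read off from the conductors of its twists. Only twists of $p$-adic spherical harmonics occur more than once.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the irreducible smooth representations of $G=\GL(3,F)$ decompose under the maximal compact subgroup $K=\GL(3,\R)$, where $F$ is a non-archimedean local field with ring of integers $\R$. The corresponding problem for $\GL(2)$ was treated by Silberger \cite{sil}, Casselman \cite{cas} and Hansen \cite{han}. For $\GL(3)$, Campbell and Nevins \cite{cn1} split the unramified principal series into components, reducible in general, and found the intertwining numbers between them. Onn and Singla \cite{os} then decomposed these components into irreducibles. The ramified principal series were partially decomposed in \cite{cn2}. More recently, Dagar \cite{dag} has decomposed the principal series of $\GL(3,\R/\P^{\ell})$ when two of the relative conductors equal $\ell$, and Parashar \cite{par} has treated all inducing characters when $\ell=2$. For an arbitrary generic representation, the theory of newforms \cite{jpss1,ree} gives the multiplicities of one family of constituents, the spherical harmonics; see Humphries \cite{hum}.

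We treat all principal series and all irreducible representations, the supercuspidal ones included, with no hypothesis on $F$ or its residue field. The answer for a generic representation $V$ is Theorem~\ref{thm:main}. Apart from twists of spherical harmonics, the restriction of $V$ has exactly one constituent for each triple consisting of an integer $n\geq1$, a character of $1+\P^{n}$ and an integer $j$, and each of these has multiplicity one. We find the level of each constituent and a vector generating it, and we find its dimension unless it comes from the finite group $\GL(3,\R/\P)$, where the dimensions are classical.

Instead of counting double cosets, we attach to a representation of $K$ a space of degenerate Whittaker vectors which carries two actions of the affine group of $\R$. We show that, away from the regular constituents, the subspaces stable under both actions correspond to subrepresentations. For $V$ itself, the functional equation for $\GL(3)\times\GL(1)$ identifies this space with a sum of spaces of Laurent polynomials of bounded degree, where the stable subspaces can be found by hand. Bounding degrees on both sides of a functional equation is the method of newform theory \cite{jpss1}, and vectors of the kind we use go back to Howe and to Rodier \cite{rod}. The last section spells out the result for principal series, Steinberg and supercuspidal representations.

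\section{Generic representations}\label{sec:generic}

Let $\P=\varpi\R$ be the maximal ideal of $\R$ and let the residue field $\f$ have order $q$. Put $U^{0}=\R^{\times}$ and $K_{0}=K$, and for $n\geq1$ put $U^{n}=1+\P^{n}$ and $K_{n}=1+\mathrm{Mat}_{3}(\P^{n})$. Fix a character $\psi$ of $F$ which is trivial on $\R$ but not on $\P^{-1}$. The conductor $c(\eta)$ of a character $\eta$ of $\R^{\times}$ is the least $n\geq 0$ with $\eta|_{U^{n}}=1$. We extend $\eta$ to $F^{\times}$ by $\eta(\varpi)=1$, and write $\eta V$ for the twist of a representation $V$ by $\eta\circ\det$. The \emph{level} of an irreducible smooth representation of $K$ is the least $\ell\geq0$ such that $K_{\ell}$ acts by some character $\eta\circ\det$; it is unchanged by twisting.

We write $u_{ij}(x)=1+xE_{ij}$ and $t(\alpha)=\diag(1,\alpha,1)$, and regard $\GL(2)$ as the upper left corner of $\GL(3)$. The permutation matrices $s_{1}$, $s_{2}$ and $w_{0}$ correspond to $(1\,2)$, $(2\,3)$ and $(1\,3)$. Let $B$ be the upper triangular subgroup of $K$, and let $Q_{1}$ and $Q_{2}$ be the block upper triangular subgroups of $K$ of types $(2,1)$ and $(1,2)$.

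Let $\chi$ be a character of $\R^{\times}$. By \cite[\S2]{hum}, the locally constant functions $f$ on primitive row vectors in $\R^{3}$ with $f(\alpha x)=\chi(\alpha)f(x)$ form a direct sum of inequivalent irreducible representations $H_{\chi,\ell}$ of $K$, one for each $\ell\geq c(\chi)$. Those with $\ell\leq m$ make up the $K_{m}$-fixed vectors. The dimension of $H_{\chi,\ell}$ is $1$ if $\ell=0$, is $q^{2}+q$ if $\ell=1>c(\chi)$, is $q^{2\ell-2}(q^{2}+q+1)$ if $\ell=c(\chi)>0$, and is $q^{2\ell-4}(q^{2}-1)(q^{2}+q+1)$ otherwise.

These spherical harmonics account for the non-generic representations. By Zelevinsky's classification \cite{zel}, a non-generic irreducible representation of $G$ is either one-dimensional or the unique infinite-dimensional subquotient of a representation induced from a character $(\chi_{1}\circ\det)\otimes\chi_{2}$ of $\GL(2,F)\times F^{\times}$. The induced representation restricts to $\bigoplus_{\ell}\chi_{1}H_{\chi_{2}\chi_{1}^{-1},\ell}$. When it is reducible it has just one other subquotient, which is one-dimensional, and we omit the term $\ell=0$.

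From now on $V$ is an irreducible generic representation of $G$, and $\omega$ is the restriction of its central character to $\R^{\times}$. Let $\lambda$ be its Whittaker functional, so that $\lambda(uv)=\psi(u_{12}+u_{23})\lambda(v)$ for upper unitriangular $u$. Put $X=q^{-s}$. For a character $\eta$ of $\R^{\times}$, let $a(\eta)$ be the conductor exponent of $\eta^{-1}V$, and put
\begin{equation*}
L_{\eta}=L(s,\eta^{-1}V)\in\C[[X]],\qquad L^{\vee}_{\eta}=L(1-s,\eta V^{\vee})\in\C[[X^{-1}]].
\end{equation*}
These are inverses of polynomials, in $X$ and $X^{-1}$ respectively, with constant term $1$ and the same degree $k(\eta)$. We shall use the following known results.

\smallskip\noindent\textbf{(A)} \cite{bz,js} A vector $v\in V$ is determined by the function $h\mapsto\lambda(hv)$ on $\GL(2,F)$.

\smallskip\noindent\textbf{(B)} \cite[Theorem~2.7]{jpss2} As $v$ runs over $V$, the series
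\begin{equation*}
Z(v)=\int_{F^{\times}}\lambda(\diag(\alpha,1,1)v)\,\eta^{-1}(\alpha)|\alpha|^{s-1}d^{\times}\alpha
\end{equation*}
runs over $L_{\eta}\,\C[X,X^{-1}]$. There is a constant $C\neq0$, independent of $v$, with
\begin{equation*}
\int_{F^{\times}}\!\int_{F}\lambda\bigl(w_{0}s_{2}\diag(\alpha^{-1},1,1)u_{13}(x)v\bigr)\eta(\alpha)|\alpha|^{-s}dx\,d^{\times}\alpha
=CX^{a(\eta)}L^{\vee}_{\eta}\,\frac{Z(v)}{L_{\eta}}.
\end{equation*}

\smallskip\noindent\textbf{(C)} \cite{jpss1,ree}, \cite[\S4]{hum} The representation $H(\eta,\ell)=\eta H_{\omega\eta^{-3},\ell}$ occurs in $V$ if and only if $\ell\geq a(\eta)$, and then has multiplicity $\ell-a(\eta)+1$.

\smallskip\noindent\textbf{(D)} The local Langlands correspondence \cite{lrs,ht,hen} attaches to $V$ a three-dimensional Weil--Deligne representation $\phi$, compatibly with twists, central characters and $L$- and $\varepsilon$-factors. It preserves depth \cite[\S2.6]{abps}.

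\smallskip
Let $d_{1}(\eta)-1$, $d_{2}(\eta)-1$ and $d_{3}(\eta)-1$ be the slopes of $\eta^{-1}\phi$, that is, its breaks for the upper numbering filtration $\W^{x}$ of the Weil group \cite[Chapter~1]{katz}. Each slope times its multiplicity is an integer. The formula for the Artin conductor reads
\begin{equation*}
d(\eta):=d_{1}(\eta)+d_{2}(\eta)+d_{3}(\eta)=a(\eta)+k(\eta),
\end{equation*}
and $k(\eta)=0$ unless some $d_{i}(\eta)$ equals $1$. For $n\geq1$, both $\W^{n}$ and $\W^{(n-1)+}$ map onto $U^{n}$ under reciprocity. Thus the $d_{i}(\eta)$ which exceed $n$ depend only on $\eta|_{U^{n}}$, and the number of $i$ with $d_{i}(\eta)<n+1$ is the dimension of the subspace of $\phi$ on which $\W^{n}$ acts by $\eta$. If all $d_{i}(\eta)\leq n$ then $c(\omega\eta^{-3})\leq n$. Finally, preservation of depth shows that if $\ell\geq1$ and $\eta^{-1}V$ has a non-zero $K_{\ell}$-fixed vector, then all $d_{i}(\eta)\leq\ell$.

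\section{A decomposition}\label{sec:decomp}

\begin{definition}
A \emph{ball} $\bb$ of \emph{radius} $n\geq0$ is the set of all characters of $\R^{\times}$ with a prescribed restriction to $U^{n}$; the radius is part of the data. Its \emph{descendants} are the balls of radius $n-1$ contained in it. For $\eta\in\bb$, we put $a(\bb)=a(\eta)$ and $k(\bb)=k(\eta)$ if $n=0$, and
\begin{equation*}
a(\bb)=\sum_{i=1}^{3}\max\{d_{i}(\eta),n\},\qquad k(\bb)=\#\{i:d_{i}(\eta)<n+1\}
\end{equation*}
if $n\geq1$. We call $\bb$ \emph{simple} if $n\geq1$ and $k(\bb)=1$.
\end{definition}

The integers $a(\bb)$ and $k(\bb)$ do not depend on $\eta$. A ball of radius $n\geq1$ has $|\bb|=(q-1)q^{n-1}$ elements and, when $n\geq2$, it has $q$ descendants.

\begin{lemma}\label{lem:balls}
Let $\bb$ have radius $n\geq1$ and let $\bb'$ be a descendant of $\bb$.
\begin{enumerate}[(i)]
\item $a(\eta)\leq d(\eta)\leq a(\bb)$ for all $\eta\in\bb$.
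\item $0\leq a(\bb)-a(\bb')\leq3$. The difference is $0$ if and only if $k(\bb')=0$, and is $3$ only if $a(\bb)=3n$.
\item If $a(\bb)-a(\bb')\leq1$ and $\bb'$ is not simple, then $a(\eta)=a(\bb')$ for all $\eta\in\bb'$.
\item If $\bb'$ is simple then $a(\bb')=a(\bb)-1$, and there is $\chi\in\bb'$ with $k(\chi)=1$ such that $a(\eta)=a(\bb)-n+c(\chi\eta^{-1})$ for all $\eta\in\bb'$.
\item If $n\geq2$, the sum of $k(\bb')$ over all descendants is at most $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. If $n=1$ then $a(\bb)-a(\bb')=k(\bb')$ and there is nothing more to prove, so let $n\geq2$ and $\eta\in\bb'$. The difference $a(\bb)-a(\bb')$ is a sum of three terms in $[0,1]$. The $i$th is positive exactly when $d_{i}(\eta)<n$, and equals $1$ exactly when $d_{i}(\eta)\leq n-1$. This gives (ii). In (iii) it shows that all $d_{i}(\eta)>n-1$, so that $a(\eta)=d(\eta)=a(\bb')$.

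The subspaces of $\phi$ on which $\W^{n-1}$ acts by the various descendants are independent and have dimensions $k(\bb')$, which gives (v). If $\bb'$ is simple, its subspace is a one-dimensional summand of $\phi$, corresponding to some $\chi\in\bb'$. The other two $d_{i}(\eta)$ are at least $n$ and are constant on $\bb'$, and (iv) follows.
\end{proof}

Given $\ell\geq1$, the \emph{defect} of a ball $\bb$ of radius $n$ is
\begin{equation*}
\delta(\bb)=\ell+2n-a(\bb),
\end{equation*}
and we call $\bb$ \emph{admissible} (for $\ell$) if $\delta(\bb)\geq0$.

\begin{lemma}\label{lem:parent}
An admissible ball has radius at most $\ell$. If its radius is less than $\ell$, then it is a descendant of an admissible ball. A ball of radius $\ell$ is admissible if and only if all $d_{i}\leq\ell$ on it, and then its defect is $0$.
\end{lemma}
\begin{proof}
The first and last claims hold because $a(\bb)\geq3n$. If $\bb'$ is a descendant of a ball $\bb$ of radius $n\leq\ell$, then Lemma~\ref{lem:balls}(ii) gives either $\delta(\bb)\geq\delta(\bb')$ or $\delta(\bb)=\ell-n\geq0$.
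\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible generic representation of $G$. Then
\begin{equation*}
\Res^{G}_{K}V\simeq\bigoplus_{\eta}\ \bigoplus_{\ell\geq a(\eta)}H(\eta,\ell)^{\oplus(\ell-a(\eta)+1)}\ \oplus\ \bigoplus_{\bb}\ \bigoplus_{j\in\Z}V(\bb,j),
\end{equation*}
where $\eta$ runs over the characters of $\R^{\times}$ and $\bb$ over the balls of positive radius. The $H(\eta,\ell)$ and $V(\bb,j)$ are irreducible and pairwise inequivalent. Moreover, let $\bb$ have radius $n\geq1$, let $\eta\in\bb$ and put $\ell=a(\bb)-2n+|j|$.
\begin{enumerate}[(i)]
\item $V(\bb,j)$ has level $\ell$. If $j\geq0$, it is generated by the vector $v\in V$, unique up to scalars, on which $K_{\ell}$ and $t(U^{n})$ act by $\eta\circ\det$ and which satisfies
\begin{equation*}
u_{13}(z)u_{23}(y)u_{21}(x)v=\psi(\varpi^{-\ell}z+\varpi^{-n}x)v\qquad(x,y,z\in\R).
\end{equation*}
If $j\leq0$, the same holds with $u_{12}(y)u_{32}(x)$ in place of $u_{23}(y)u_{21}(x)$.
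\item If $j\neq0$ then $\dim V(\bb,j)=q^{2\ell+n-5}(q^{2}-1)(q^{3}-1)$.
\item If $j=0$ and $\ell\geq2$ then
\begin{equation*}
\dim V(\bb,0)=\frac{q^{2\ell-2}(q+1)(q^{3}-1)}{q^{2}+q+1-r}\,\mu.
\end{equation*}
Here, with $\bb'$ running over the descendants of $\bb$ that have $k(\bb')>0$,
\begin{equation*}
\mu=|\bb|+\sum_{\bb'\text{ simple}}q^{n-1}+\sum_{\bb'\text{ not simple}}|\bb'|,
\end{equation*}
and $r$ is the number of these $\bb'$ if $n=\ell$, is $q+2$ if $n<\ell=c(\omega\eta^{-3})$, and is $q+1$ otherwise.
\end{enumerate}
\end{theorem}

In the one remaining case $\ell=1$, the representation $\eta^{-1}V(\bb,0)$ is the generic constituent of the representation $(\eta^{-1}V)^{K_{1}}$ of $\GL(3,\f)$; the representations of this group are tabulated in \cite{st}.

We prove the theorem one level at a time. The constituents of level $0$ are given by (C), so we fix $\ell\geq1$ until the end of Section~\ref{sec:zero} and write $\psi_{\ell}(x)=\psi(\varpi^{-\ell}x)$.

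\section{Degenerate Whittaker vectors}\label{sec:whit}

This section concerns only the group $K$. The unipotent radicals of $Q_{1}$ and $Q_{2}$ are
\begin{equation*}
A_{1}=\{u_{13}(z)u_{23}(y):y,z\in\R\},\qquad A_{2}=\{u_{13}(z)u_{12}(x):x,z\in\R\}.
\end{equation*}
Let $e_{i}$ be the projection onto the eigenspace of $A_{i}$ for the \emph{standard} character $\psi_{\ell}(z)$. This character is normalised by $\Gamma_{i}$, where
\begin{equation*}
\Gamma_{1}=t(\R^{\times})u_{21}(\R),\qquad\Gamma_{2}=t(\R^{\times})u_{32}(\R).
\end{equation*}
Its full stabiliser in $Q_{i}$ is generated by $\Gamma_{i}$, $A_{i}$, $Q_{i}\cap K_{\ell}$ and the scalars. Its $Q_{i}$-orbit consists of the $q^{2\ell-2}(q^{2}-1)$ \emph{primitive} characters, those trivial on $A_{i}\cap K_{\ell}$ but not on $A_{i}\cap K_{\ell-1}$. Its $B$-orbit consists of the primitive characters which are non-trivial on $u_{13}(\P^{\ell-1})$.

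\begin{lemma}\label{lem:heis}
If $W$ is a representation of $B/(B\cap K_{\ell})$, then $e_{2}\colon e_{1}W\to e_{2}W$ is a bijection with inverse $q^{\ell}e_{1}$.
\end{lemma}
\begin{proof}
For $v\in e_{1}W$, the element $u_{23}(y)$ acts on $u_{12}(x)v$ by $\psi_{\ell}(-xy)$. Hence $e_{1}u_{12}(x)v=0$ unless $x\in\P^{\ell}$, and $e_{1}e_{2}v=q^{-\ell}v$. The other composite is treated in the same way.
\end{proof}

For a representation $W$ of $K/K_{\ell}$ we put $M(W)=e_{1}W$. The group $\Gamma_{1}$ acts on $M(W)$, and we let $\Gamma_{2}$ act on it by transport from $e_{2}W$. The two actions agree on $t(\R^{\times})$. A subspace $N$ of $M(W)$ is \emph{stable} if it is preserved by both actions, and \emph{closed} if $N=M(KN)$, where $KN$ denotes the span of the $K$-translates of $N$. Closed subspaces are stable, and sums of closed subspaces are closed.

When $\ell\geq2$, the characters of $K_{\ell-1}/K_{\ell}$ are $\theta_{Y}(g)=\psi_{\ell}(\tr Y(g-1))$ for $Y\in\mathrm{Mat}_{3}(\f)$. We write $W^{Y}$ for the $\theta_{Y}$-eigenspace, and say that $Y$ \emph{occurs} in a vector or a representation if the corresponding component is non-zero. Note that $gW^{Y}=W^{gYg^{-1}}$ for $g\in K$, and that $u_{ij}(x)$ acts on $W^{Y}$ by $\psi_{\ell}(Y_{ji}x)$ for $x\in\P^{\ell-1}$.

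\begin{lemma}\label{lem:dim}
Let $W$ be an irreducible representation of $K/K_{\ell}$. Then $M(W)\neq0$ if and only if $W$ has level $\ell$. In that case, if $\ell\geq2$ and a matrix $Y$ occurring in $W$ has $r$ eigenlines on the row vectors $\f^{3}$, then
\begin{equation*}
\dim W=\frac{q^{2\ell-2}(q+1)(q^{3}-1)}{q^{2}+q+1-r}\dim M(W).
\end{equation*}
\end{lemma}
\begin{proof}
We have $M(W)\neq0$ exactly when $u_{13}(\P^{\ell-1})$ acts non-trivially. The conjugates of this group generate $K_{\ell-1}\cap\mathrm{SL}(3,\R)$ modulo $K_{\ell}$, which gives the first claim.

The primitive eigenspaces of $A_{1}$ have total dimension $q^{2\ell-2}(q^{2}-1)\dim M(W)$. Their sum is the sum of the $W^{Y}$ for which $(0,0,1)$ is not an eigenvector of $Y$. These $Y$ make up a proportion $1-r/(q^{2}+q+1)$ of the conjugacy class occurring in $W$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $\ell\geq2$, and let $W$ be a representation of $K/K_{\ell}$ with a central character in which only matrices of rank one occur. Then every stable subspace $N$ of $M(W)$ is closed.
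\end{proposition}
\begin{proof}
The central character determines the trace $\sigma$ of the matrices which occur. Let $Y_{0}=\sigma E_{11}+E_{31}$, and let $S$ be the stabiliser of $\theta_{Y_{0}}$ in $K$.

We first show that $S$ is equal to the group $S'$ generated by $S\cap Q_{1}$ and $S\cap Q_{2}$. Lift $\sigma$ to $\R$. The elements $g_{x}=u_{21}(x)u_{23}(-\sigma x)$ lie in $S\cap Q_{1}$, while $t(\R^{\times})$, $u_{32}(\R)$ and the scalars lie in $S\cap Q_{2}$. Modulo $\P$ these elements generate the centraliser of $Y_{0}$. Indeed, for $\sigma=0$ this is the group of lower triangular matrices with equal first and last diagonal entries. For $\sigma\neq0$ it is the product of the scalars with $\GL(\ker Y_{0})$, and $g_{x}$ and $u_{32}(y)$ give the two root subgroups of the latter. Next, $S'$ contains $K_{1}\cap Q_{1}$ and $K_{1}\cap Q_{2}$. As $u_{23}(\R)$ normalises $K_{1}\cap Q_{2}$, conjugation by $g_{1}$ shows that $S'$ contains
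\begin{equation*}
u_{21}(1)u_{32}(y)u_{21}(-1)=u_{32}(y)u_{31}(-y)\qquad(y\in\P).
\end{equation*}
Thus $K_{1}\subseteq S'$, and $S'=S$.

Since $N$ is preserved by the stabiliser in $Q_{1}$ of the standard character, $Q_{1}N$ is a direct sum of translates of $N$, one for each primitive character of $A_{1}$. The translates on which $u_{13}(\P^{\ell-1})$ acts non-trivially add up to $BN$. The same applies to $Q_{2}e_{2}N$, and $Be_{2}N=BN$ by Lemma~\ref{lem:heis}. As $\theta_{Y_{0}}$ is non-trivial on $u_{13}(\P^{\ell-1})$, we obtain
\begin{equation*}
N_{0}:=Q_{1}N\cap W^{Y_{0}}=BN\cap W^{Y_{0}}=Q_{2}e_{2}N\cap W^{Y_{0}}.
\end{equation*}
Hence $N_{0}$ is preserved by $S\cap Q_{1}$ and $S\cap Q_{2}$, and so by $S$. It follows that $W'=KN_{0}$ is the direct sum of the $gN_{0}$ for $g\in K/S$.

The projection $e_{1}$ kills $W^{Y}$ unless $Y_{31}=1$ and $Y_{32}=0$. The matrices of rank one and trace $\sigma$ with this property are precisely the $A_{1}$-conjugates of $Y_{0}$. Therefore $M(W')=e_{1}N_{0}\subseteq e_{1}Q_{1}N=N$. Conversely, these matrices have distinct first columns, so their characters have distinct restrictions to $K_{\ell-1}\cap Q_{1}$. The component of a vector $v\in N$ in each $W^{Y}$ therefore lies in $Q_{1}N$, and hence in an $A_{1}$-translate of $N_{0}$. Thus $N\subseteq W'$, which gives $W'=KN$ and $M(W')=N$.
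\end{proof}

\begin{remark}\label{rem:iso}
Applied to the graph of an isomorphism, the Proposition shows that an irreducible $W$ of this kind is determined by its central character and the two actions on $M(W)$.
\end{remark}

\begin{lemma}\label{lem:rank}
Let $\ell\geq2$ and let $N$ be a stable subspace of $M(W)$ on which $t(U^{\ell-1})$, $u_{21}(\P^{\ell-1})\subseteq\Gamma_{1}$ and $u_{32}(\P^{\ell-1})\subseteq\Gamma_{2}$ act trivially. Then only matrices of rank one occur in $KN$.
\end{lemma}
\begin{proof}
Let $Y$ occur in $v\in N$. Then $Y_{31}=1$ and the second column of $Y$ is zero. Likewise, each matrix occurring in $e_{2}v$ has zero second row. By Lemma~\ref{lem:heis}, $v$ is a linear combination of the $u_{23}(y)e_{2}v$, so the second row of $Y$ is a multiple of the third.

Now $u_{21}(1)Yu_{21}(-1)=u_{21}(1)Y$ occurs in $u_{21}(1)v$, which also lies in $N$. So the sum of the first two rows of $Y$ is a multiple of the third as well, and $Y$ has rank one.
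\end{proof}

\section{Zeta integrals}\label{sec:zeta}

Let $\bb_{0}$ be the ball of radius $\ell$ about the trivial character. Until the end of Section~\ref{sec:zero} we assume that $\bb_{0}$ is admissible, and all balls are taken inside $\bb_{0}$. In particular $c(\omega)\leq\ell$. We now compute $M=M(V^{K_{\ell}})$.

Define two translates of the Whittaker functional by
\begin{equation*}
\lambda_{1}(v)=\lambda\bigl(s_{1}\diag(1,1,\varpi^{\ell})v\bigr),\qquad
\lambda_{2}(v)=\lambda\bigl(w_{0}s_{2}s_{1}\diag(1,\varpi^{\ell},\varpi^{\ell})v\bigr).
\end{equation*}
For $x,z\in F$, the functional $\lambda_{1}$ transforms under $u_{21}(x)$, $u_{13}(z)$ and $u_{23}(F)$ by $\psi(x)$, $\psi_{\ell}(z)$ and $1$ respectively. The functional $\lambda_{2}$ transforms in the same way under $u_{32}(x)$, $u_{13}(z)$ and $u_{12}(F)$. Put
\begin{equation*}
f_{1}^{v}(\alpha)=\lambda_{1}(t(\alpha)v),\qquad f_{2}^{v}(\alpha)=\lambda_{2}(t(\alpha^{-1})v)\qquad(\alpha\in F^{\times}).
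\end{equation*}
Then $f_{i}^{v}=f_{i}^{e_{i}v}$. Applying $u_{21}(x)$ to $v$ multiplies $f_{1}^{v}(\alpha)$ by $\psi(\alpha x)$, and applying $u_{32}(x)$ has the same effect on $f_{2}^{v}(\alpha)$.

Let $\FF=e_{1}V^{B\cap K_{\ell}}$. This is the direct sum, over $\eta\in\bb_{0}$, of the eigenspaces $\FF(\eta)$ of $t(\R^{\times})$.

\begin{lemma}\label{lem:kirillov}
A vector $v\in\FF$ is determined by either one of $f_{1}^{v}$ and $f_{2}^{v}$. It is fixed by $Q_{i}\cap K_{\ell}$ if and only if $f_{i}^{v}$ is supported in $\P^{-\ell}$.
\end{lemma}
\begin{proof}
For $m\geq\ell$, let $D_{m}$ be the group of upper triangular matrices in $\GL(2,F)\cap K_{m}$ with second row $(0,1)$. Put $\Phi(h)=\lambda_{1}(hv)$ for $h\in\GL(2,F)$; by (A), this function determines $v$. The action of $A_{1}$ gives
\begin{equation*}
\psi_{\ell}(h_{11}z+h_{12}y)\Phi(h)=\psi_{\ell}(z)\Phi(h)\qquad(y,z\in\R).
\end{equation*}
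So $\Phi(h)=0$ unless $(h_{11},h_{12})\equiv(1,0)\pmod{\P^{\ell}}$. In that case $h=u_{21}(x)t(\alpha)\gamma$ with $\gamma\in D_{\ell}$, and $\Phi(h)=\psi(x)f_{1}^{v}(\alpha)$. Thus $f_{1}^{v}$ determines $v$.

If $v$ is fixed by $u_{21}(\P^{\ell})$ then $f_{1}^{v}$ is supported in $\P^{-\ell}$. Conversely, assume this of $f_{1}^{v}$. Each $g\in\GL(2,F)\cap K_{\ell}$ has the form $u_{21}(x)t(\beta)\gamma$ with $x\in\P^{\ell}$, $\beta\in U^{\ell}$ and $\gamma\in D_{\ell}$, so $\Phi(t(\alpha)g)=\psi(\alpha x)f_{1}^{v}(\alpha\beta)=\Phi(t(\alpha))$. In view of its support, $\Phi$ is then right invariant under $\GL(2,F)\cap K_{\ell}$. This group therefore fixes $v$, and together with $B\cap K_{\ell}$ it generates $Q_{1}\cap K_{\ell}$.

Up to signs in the characters, the automorphism $g\mapsto w_{0}\,{}^{t}g^{-1}w_{0}$ exchanges the cases $i=1$ and $i=2$, so the statements for $i=2$ hold for $e_{2}v$. They pass to $v$ by Lemma~\ref{lem:heis}, since $B$ normalises $Q_{2}\cap K_{\ell}$.
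\end{proof}

In particular, $\Gamma_{i}$ acts on the vectors in $\FF$ with $f_{i}^{v}$ supported in $\P^{-\ell}$, by transport through $e_{2}$ when $i=2$. Its root subgroup multiplies $f_{i}^{v}(\alpha)$ by $\psi(\alpha x)$.

\begin{proposition}\label{prop:zeta}
For each $\eta\in\bb_{0}$ there are a linear bijection $v\mapsto p_{v}$ from $\FF(\eta)$ to $\C[X,X^{-1}]$ and a constant $C\neq0$ such that
\begin{equation*}
\sum_{m\in\Z}f_{1}^{v}(\varpi^{m})(qX)^{m}=L_{\eta}\,p_{v},\qquad
\sum_{m\in\Z}f_{2}^{v}(\varpi^{m})X^{-m}=CX^{a(\eta)-\ell}L^{\vee}_{\eta}\,p_{v}.
\end{equation*}
\end{proposition}
\begin{proof}
Apply (B) to $s_{1}\diag(1,1,\varpi^{\ell})v$. The first formula then defines $p_{v}$, and the map is injective by Lemma~\ref{lem:kirillov}. The inner integral in the functional equation becomes a non-zero constant multiple of
\begin{equation*}
\int_{F}\lambda_{2}\bigl(t(\alpha^{-1}\varpi^{-\ell})u_{23}(x)v\bigr)\,dx.
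\end{equation*}
For $y\in\P^{\ell}$, the element $u_{12}(y)$ fixes $v$, and moving it past $u_{23}(x)$ multiplies the integrand by $\psi_{\ell}(-xy)$. Thus only $x\in\R$ contributes, and the integral is a constant multiple of $f_{2}^{v}(\alpha\varpi^{\ell})$. This gives the second formula.

For surjectivity, take any $v_{0}\in V$ and choose $m\geq0$ so that $D_{\ell+m}$ fixes $v_{0}$. Let $v_{1}$ be the projection of $v_{0}$ onto the $\psi_{\ell}(z)$-eigenspace of $\{u_{13}(z)u_{23}(y):y,z\in\P^{-m}\}$. Then $f_{1}^{v_{1}}=f_{1}^{v_{0}}$. The stabiliser of this character in $D_{\ell}$ is $D_{\ell+m}$, which fixes $v_{1}$, while $f_{1}^{\gamma v_{1}}=0$ for all other $\gamma\in D_{\ell}$. So the average $v_{2}$ of $v_{1}$ over $D_{\ell}$ has $f_{1}^{v_{2}}$ a non-zero multiple of $f_{1}^{v_{0}}$. The $\eta$-component of $v_{2}$ under $t(\R^{\times})$ has the same zeta integral as $v_{2}$, and it lies in $\FF(\eta)$ because $c(\omega)\leq\ell$. Surjectivity now follows from (B).
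\end{proof}

Let $M^{i,j}(\eta)$ be the space of $v\in\FF(\eta)$ with $f_{1}^{v}$ supported in $\P^{-i}$ and $f_{2}^{v}$ supported in $\P^{-j}$, and put $M^{i,j}(\bb)=\bigoplus_{\eta\in\bb}M^{i,j}(\eta)$. By the Proposition, $v\in M^{i,j}(\eta)$ precisely when $p_{v}$ involves only the powers $X^{m}$ with $-i\leq m\leq\ell+j-a(\eta)$. Hence
\begin{equation}\label{eq:dim}
\dim M^{i,j}(\eta)=\max\{0,\ \ell+i+j+1-a(\eta)\}.
\end{equation}

For a ball $\bb$ of radius $n\geq1$, let $J_{i}(\bb)$ be the space of $v\in\bigoplus_{\eta\in\bb}\FF(\eta)$ with $f_{i}^{v}$ supported in $\varpi^{-n}\R^{\times}$. It meets each of these $\FF(\eta)$ in a line. For $i=1$ the line is spanned by the vector $v$ with $p_{v}=X^{-n}/L_{\eta}$, and for this vector
\begin{equation}\label{eq:order}
\max\{m:f_{2}^{v}(\varpi^{-m})\neq0\}=d(\eta)-\ell-n.
\end{equation}
For $i=2$ we take $p_{v}=X^{n+\ell-a(\eta)}/L^{\vee}_{\eta}$, and \eqref{eq:order} holds with $f_{1}^{v}$ in place of $f_{2}^{v}$. By Lemma~\ref{lem:balls}(i) we therefore have
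\begin{equation}\label{eq:J}
J_{1}(\bb)\subseteq M^{n,n-\delta(\bb)}(\bb),\qquad J_{2}(\bb)\subseteq M^{n-\delta(\bb),n}(\bb).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\bb$ have radius $n\geq1$ and let $i,j\leq n$. If $a(\bb)\leq\ell+n+j$ then $\Gamma_{1}$ preserves $M^{i,j}(\bb)$. If $a(\bb)\leq\ell+n+i$ then $\Gamma_{2}$ preserves $M^{i,j}(\bb)$.
\end{lemma}
\begin{proof}
We prove the first statement, the second being symmetric. Let $v\in M^{i,j}(\eta)$ with $\eta\in\bb$, and let $\bb_{m}$ be the ball of radius $m$ about $\eta$. For $x\in\R$, the vector $u_{21}(x)v-v$ corresponds to the function $(\psi(\alpha x)-1)f_{1}^{v}(\alpha)$. It therefore lies in the sum of the $J_{1}(\bb_{m})$ over those $1\leq m\leq i$ with $f_{1}^{v}(\varpi^{-m})\neq0$. By \eqref{eq:J}, it is enough to show that $a(\bb_{m})\leq\ell+m+j$ for such $m$.

If one of the three numbers $d_{1}(\eta),d_{2}(\eta),d_{3}(\eta)$ is at most $m$, then $a(\bb_{m})\leq a(\bb)-(n-m)\leq\ell+m+j$. Otherwise $L_{\eta}=1$ and $a(\bb_{m})=a(\eta)$. In this case $X^{-m}$ appears in $p_{v}$, and so $-m\leq\ell+j-a(\eta)$.
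\end{proof}

\begin{proposition}\label{prop:M}
$M=M^{\ell,\ell}(\bb_{0})$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kirillov}, $M^{\ell,\ell}(\bb_{0})$ consists of the vectors in $\FF$ fixed by both $Q_{1}\cap K_{\ell}$ and $Q_{2}\cap K_{\ell}$, so it contains $M$. Let $v$ be such a vector. As $a(\bb_{0})=3\ell$, Lemma~\ref{lem:stable} shows that $u_{21}(1)v$ is another. Hence $v$ is fixed by $u_{21}(-1)u_{32}(y)u_{21}(1)=u_{32}(y)u_{31}(y)$ for $y\in\P^{\ell}$, and so by all of $K_{\ell}$.
\end{proof}

The space $J_{i}(\bb)$ contains each character $x\mapsto\psi(\alpha x)$ of the root subgroup of $\Gamma_{i}$, for $\alpha\in\varpi^{-n}\R^{\times}/\R$, exactly once. These characters are permuted transitively by $t(\R^{\times})$, and $t(U^{n})$ acts by the character defining $\bb$. So the $J_{i}(\bb)$ are irreducible and pairwise inequivalent representations of $\Gamma_{i}$. Moreover, $M$ is the direct sum of some of them and of the vectors fixed by the root subgroup. This has two consequences, which we record.

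\begin{lemma}\label{lem:one}
\begin{enumerate}[(i)]
\item If a $\Gamma_{i}$-invariant subspace of $M$ contains a vector $v\in\FF(\eta)$ with $f_{i}^{v}(\varpi^{-m})\neq0$, where $m\geq1$, then it contains $J_{i}(\bb_{m})$ for the ball $\bb_{m}$ of radius $m$ about $\eta$.
\item If $\bb$ is admissible and of positive radius, then $J_{i}(\bb)$ generates an irreducible representation $V_{i}(\bb)$ of $K$, which has multiplicity one in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the component of $v$ in the isotypic subspace $J_{i}(\bb_{m})$ is non-zero. In (ii), $J_{i}(\bb)$ lies in $M$ by \eqref{eq:J} and has multiplicity one there. So it lies in $M(\tau)$ for a single irreducible summand $\tau$ of $V^{K_{\ell}}$, and no other summand is equivalent to $\tau$.
\end{proof}

For an admissible ball $\bb$ of radius $n\geq0$ we put $N(\bb)=M^{n,n}(\bb)$. This is a stable subspace of $M$, by Lemma~\ref{lem:stable} if $n\geq1$, and because the root subgroups act trivially if $n=0$. We write $N^{-}(\bb)$ for the direct sum of the $N(\bb')$ over the admissible descendants $\bb'$ of $\bb$.

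\begin{corollary}\label{cor:closed}
Let $\bb$ be admissible of radius $n$ with $1\leq n<\ell$, and let $\eta\in\bb$. Then only matrices of rank one occur in the twist of $KN(\bb)$ by $\eta^{-1}$, and every stable subspace of $N(\bb)$ is closed.
\end{corollary}
\begin{proof}
After twisting we may take $\eta=1$. Then Lemma~\ref{lem:rank} applies to $N(\bb)$, and Proposition~\ref{prop:closed} applies to $KN(\bb)$.
\end{proof}

It remains to see what each admissible ball adds to its descendants. There are three cases.

\section{Radius zero}\label{sec:radius}

\begin{proposition}\label{prop:radius}
Let $\bb=\{\eta\}$ be admissible of radius $0$. Then $N(\bb)$ is closed, and $KN(\bb)$ is the $H(\eta,\ell)$-isotypic component of $V$.
\end{proposition}
\begin{proof}
After twisting we may take $\eta=1$. Let $f$ be a function on primitive row vectors modulo $\P^{\ell}$, homogeneous for $\omega$, with $e_{1}f=f$. Then
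\begin{equation*}
f(x_{1},x_{2},x_{3}+zx_{1}+yx_{2})=\psi_{\ell}(z)f(x_{1},x_{2},x_{3}).
\end{equation*}
This forces $f$ to be supported where $x_{2}=0$ and $x_{1}$ is a unit, and to be a multiple of $\omega(x_{1})\psi_{\ell}(x_{3}/x_{1})$ there. The function so defined is fixed by $\Gamma_{1}$. Its image under $e_{2}$ does not depend on $x_{2}$, so is fixed by $\Gamma_{2}$.

As $e_{1}$ kills $H_{\omega,m}$ for $m<\ell$, we see that $M(H_{\omega,\ell})$ is a line on which both groups act trivially. So $e_{1}$ maps the $H(1,\ell)$-isotypic component of $V$ onto a subspace of $M^{0,0}(1)$. By (C) this subspace has dimension $\ell-a(1)+1$, and by \eqref{eq:dim} it is all of $M^{0,0}(1)$.
\end{proof}

Together with Proposition~\ref{prop:M} and Corollary~\ref{cor:closed}, this shows that $N(\bb)$ and $N^{-}(\bb)$ are closed for every admissible ball $\bb$.

\section{Positive defect}\label{sec:positive}

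\begin{proposition}\label{prop:positive}
Let $\bb$ have radius $n\geq1$ and defect $\delta(\bb)\geq1$. Then $M(V_{i}(\bb))=J_{i}(\bb)$ for $i=1,2$, and
\begin{equation*}
N(\bb)=N^{-}(\bb)\oplus J_{1}(\bb)\oplus J_{2}(\bb).
\end{equation*}
Each $V_{i}(\bb)$ has dimension $q^{2\ell+n-5}(q^{2}-1)(q^{3}-1)$.
\end{proposition}
\begin{proof}
Note that $n<\ell$ by Lemma~\ref{lem:parent}. A descendant $\bb'$ which is not admissible has $a(\bb')\geq\ell+2n-1\geq a(\bb)$. By Lemma~\ref{lem:balls}(ii),(iii) we then have $a(\eta)=\ell+2n-1$ on $\bb'$, so $M^{n-1,n-1}(\bb')=0$ by \eqref{eq:dim}. Thus $N^{-}(\bb)=M^{n-1,n-1}(\bb)$.

For $\eta\in\bb$ we have $a(\eta)\leq\ell+2n-1$. So, by \eqref{eq:dim}, raising either index of $M^{n-1,n-1}(\eta)$ to $n$ adds one to the dimension, and raising both adds two. With \eqref{eq:J} this gives
\begin{equation*}
M^{n,n-1}(\bb)=N^{-}(\bb)\oplus J_{1}(\bb),\qquad M^{n-1,n}(\bb)=N^{-}(\bb)\oplus J_{2}(\bb),
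\end{equation*}
as well as the stated decomposition of $N(\bb)$. These two spaces are stable by Lemma~\ref{lem:stable}, and hence closed by Corollary~\ref{cor:closed}. Therefore $M(V_{i}(\bb))$ lies between $J_{i}(\bb)$ and $N^{-}(\bb)\oplus J_{i}(\bb)$. It meets $N^{-}(\bb)$ trivially, since $V_{i}(\bb)$ is irreducible and is not contained in $KN^{-}(\bb)$. So it equals $J_{i}(\bb)$, which has dimension $(q-1)q^{n-1}$.

Finally, $a(\bb)\leq\ell+2n-1$ implies that $d_{1}(\eta),d_{2}(\eta),d_{3}(\eta)\leq\ell-1$ for $\eta\in\bb$, whence $c(\omega\eta^{-3})<\ell$. The matrices of rank one in Corollary~\ref{cor:closed} therefore have trace $0$ and so have $q+1$ eigenlines. Lemma~\ref{lem:dim} now gives the dimension.
\end{proof}

\section{Defect zero}\label{sec:zero}

Let $\bb$ have radius $n\geq1$ and defect $0$, so that $a(\bb)=\ell+2n$.

\begin{proposition}\label{prop:zero}
We have $V_{1}(\bb)=V_{2}(\bb)$ and $N(\bb)=N^{-}(\bb)\oplus M(V_{1}(\bb))$. If $\ell\geq2$, the dimension of $V_{1}(\bb)$ is as in Theorem~\ref{thm:main}(iii).
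\end{proposition}

We begin with the simple descendants.

\begin{lemma}\label{lem:simple}
If $\bb'$ is a simple descendant of $\bb$, then $V_{1}(\bb)=V_{2}(\bb)$ and $M^{n,n-1}(\bb')\subseteq M(V_{1}(\bb))$. The space $M^{n,n-1}(\bb')$ has dimension $q^{n-1}$.
\end{lemma}
\begin{proof}
Take $\chi$ as in Lemma~\ref{lem:balls}(iv) and let $\bb_{m}$ be the ball of radius $m$ about $\chi$. As $a(\eta)=\ell+n+c(\chi\eta^{-1})$ on $\bb'$, we find from \eqref{eq:dim} that
\begin{equation*}
\dim M^{n,n-1}(\bb')=\sum_{\eta\in\bb'}\bigl(n-c(\chi\eta^{-1})\bigr)=\sum_{m=0}^{n-1}|\bb_{m}|=q^{n-1}.
\end{equation*}

The space $M^{0,n}(\chi)$ is a line, spanned by the vector $v$ with $p_{v}=1$. It is the whole eigenspace in $N(\bb)$ of a character of $\Gamma_{1}$, so it lies in $M(\tau)$ for some irreducible summand $\tau$ of $KN(\bb)$. Since $k(\chi)=1$, the series $L^{\vee}_{\chi}$ is geometric, and Proposition~\ref{prop:zeta} gives $f_{2}^{v}(\varpi^{-m})\neq0$ for every $m\leq n$. By Lemma~\ref{lem:one}(i), $M(\tau)$ contains $J_{2}(\bb_{m})$ for $1\leq m\leq n$. In particular $\tau=V_{2}(\bb)$.

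Removing from $v$ its components in these spaces leaves a non-zero vector $v'$ of $M(\tau)\cap M^{n,0}(\chi)$. Then $p_{v'}$ is a multiple of $X^{-n}$, so $f_{1}^{v'}(\varpi^{-n})\neq0$ and $\tau=V_{1}(\bb)$. Lastly, $v'$ and the $J_{2}(\bb_{m})$ with $1\leq m\leq n-1$ span a subspace of $M(\tau)\cap M^{n,n-1}(\bb')$ of dimension $\sum_{m=0}^{n-1}|\bb_{m}|$. This must be all of $M^{n,n-1}(\bb')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Suppose that $\bb$ has no simple descendant. Then some $\eta\in\bb$ has $d(\eta)=a(\bb)$. For $n=1$ any $\eta$ will do. For $n\geq2$ there are at least two descendants, so one of them has $k(\bb')=0$ by Lemma~\ref{lem:balls}(v), and we take $\eta$ in it. By \eqref{eq:order}, a non-zero $v\in J_{1}(\bb)\cap\FF(\eta)$ has $f_{2}^{v}(\varpi^{-n})\neq0$. Hence $V_{1}(\bb)=V_{2}(\bb)$ by Lemma~\ref{lem:one}(i). With Lemma~\ref{lem:simple}, this equality holds in all cases.

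Write $KN(\bb)=KN^{-}(\bb)\oplus V_{1}(\bb)\oplus W$, and suppose that $\tau$ is an irreducible summand of $W$. Then $M(\tau)\neq0$, because $KN(\bb)$ is generated by $N(\bb)$. Take a non-zero $v\in M(\tau)\cap\FF(\eta)$, where $\eta$ lies in the descendant $\bb'$. As $M(\tau)$ contains neither $J_{1}(\bb)$ nor $J_{2}(\bb)$, Lemma~\ref{lem:one}(i) gives $v\in M^{n-1,n-1}(\eta)$. Thus $a(\eta)\leq\ell+2n-2$. On the other hand $v\notin N^{-}(\bb)$, so $\bb'$ is not admissible and $a(\bb')\geq\ell+2n-1$. By Lemma~\ref{lem:balls}(iii), $\bb'$ is simple. But then $v\in M(V_{1}(\bb))$ by Lemma~\ref{lem:simple}, a contradiction. Hence $W=0$.

We next compute $\dim M(V_{1}(\bb))=\dim N(\bb)-\dim N^{-}(\bb)$, one descendant $\bb'$ at a time, using \eqref{eq:dim} and Lemma~\ref{lem:balls}.
\begin{itemize}
\item If $k(\bb')=0$, then $a(\eta)=a(\bb)$ on $\bb'$, which contributes $|\bb'|$.
\item If $\bb'$ is simple, it contributes $|\bb'|+q^{n-1}$ by Lemma~\ref{lem:simple}.
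\item Otherwise, either $\bb'$ is admissible or $a(\eta)=a(\bb)-1$ on $\bb'$. In both cases it contributes $2|\bb'|$.
\end{itemize}
The total is the number $\mu$ of Theorem~\ref{thm:main}(iii).

Let $\ell\geq2$. By Lemma~\ref{lem:dim}, it remains to count the eigenlines of a matrix $Y$ occurring in $V_{1}(\bb)$. If $n<\ell$ then, after twisting by $\eta^{-1}$ for some $\eta\in\bb$, the matrix has rank one. It has $q+2$ eigenlines if its trace is non-zero, that is, if $c(\omega\eta^{-3})=\ell$, and it has $q+1$ otherwise.

Now let $n=\ell$. The vectors in $J_{1}(\bb)$ show that we may take $Y_{31}=1$, $Y_{32}=0$ and $Y_{12}\neq0$. Then $(0,0,1)$ is a cyclic vector for $Y$, so the number of eigenlines is the number of distinct eigenvalues in $\f$. Each $y\in\f$ corresponds to the descendant $\bb'$ defined by the character $1+x\mapsto\psi_{\ell}(yx)$ of $U^{\ell-1}$. We claim that $y$ is an eigenvalue if and only if
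\begin{equation}\label{eq:eigen}
M(V_{1}(\bb))\cap M^{\ell-1,\ell}(\bb')\neq0.
\end{equation}
A matrix occurring in a vector of this space has second column ${}^{t}(0,y,0)$, which gives one direction. Conversely, if $y$ is an eigenvalue of the cyclic matrix $Y$, then some conjugate $Y'$ has this second column and has $Y'_{31}=1$. The sum of the $V_{1}(\bb)^{Y'}$ over all such conjugates is preserved by $A_{1}$ and $K_{1}$. Every character of $A_{1}$ appearing in it is conjugate under $Q_{1}\cap K_{1}$ to the standard one, so its image under $e_{1}$ is non-zero. This proves the claim.

The dimension of the space in \eqref{eq:eigen} is the contribution of $\bb'$ to $\mu$, less $|\bb'|$. This is positive exactly when $k(\bb')>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the constituents of level $\ell\geq1$ on which $K_{\ell}$ acts by a given character $\eta\circ\det$. After twisting we may take $\eta=1$. By (D) there are none unless $\bb_{0}$ is admissible, and in that case, by Lemma~\ref{lem:dim}, they are the constituents of $KM$.

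Starting from $M=N(\bb_{0})$, apply Propositions~\ref{prop:positive} and \ref{prop:zero} repeatedly. By Lemma~\ref{lem:parent}, every admissible ball in $\bb_{0}$ is reached. We find that $KM$ is the direct sum of
\begin{itemize}
\item the $H(\eta,\ell)$-isotypic components for the admissible balls $\{\eta\}$ of radius $0$;
\item two irreducibles $V_{1}(\bb)$ and $V_{2}(\bb)$ for each ball of positive radius and positive defect; and
\item one irreducible $V_{1}(\bb)=V_{2}(\bb)$ for each ball of positive radius and defect $0$.
\end{itemize}
The $V_{i}(\bb)$ have multiplicity one in $V$, and the $H(\eta,\ell)$ are distinguished by the action of $t(\R^{\times})$ on $M(H(\eta,\ell))$. So no two of these representations are equivalent.

Now let $\ell$ vary. By Lemma~\ref{lem:parent}, each ball admissible for $\ell$ lies in an admissible ball of radius $\ell$, so it does appear. A ball $\bb$ of radius $n\geq1$ has defect $|j|$ exactly when $\ell=a(\bb)-2n+|j|$. For this $\ell$ we put $V(\bb,j)=V_{1}(\bb)$ if $j\geq0$ and $V(\bb,j)=V_{2}(\bb)$ if $j\leq0$, which gives the decomposition. For $j\geq0$, the vectors described in (i) are the eigenvectors in $J_{1}(\bb)$ of one character of the root subgroup, and these form a line. For $j\leq0$ they are the corresponding vectors in $e_{2}J_{2}(\bb)$. Parts (ii) and (iii) are contained in Propositions~\ref{prop:positive} and \ref{prop:zero}.
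\end{proof}

When the radius of $\bb$ is less than the level, Remark~\ref{rem:iso} identifies $V(\bb,j)$ as an abstract representation of $K$, since Proposition~\ref{prop:zeta} expresses the two actions in terms of $L$- and $\varepsilon$-factors.

\section{Application to principal series and supercuspidal representations}

Let $\chi=(\chi_{1},\chi_{2},\chi_{3})$ be any character of the diagonal subgroup of $K$. The $\chi_{i}$ can be extended to $F^{\times}$ so that the corresponding principal series representation of $G$ is irreducible. It is then generic, its parameter is the sum of the three characters, and its restriction to $K$ is $\Ind_{B}^{K}\chi$. Hence we obtain the following.

\begin{corollary}\label{cor:ps}
The decomposition of $\Ind_{B}^{K}\chi$ is given by Theorem~\ref{thm:main} where, for a ball $\bb$ of radius $n\geq0$ and any $\eta\in\bb$,
\begin{equation*}
a(\bb)=\sum_{i=1}^{3}\max\{c(\chi_{i}\eta^{-1}),n\},\qquad k(\bb)=\#\{i:\chi_{i}\in\bb\}.
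\end{equation*}
\end{corollary}

For trivial $\chi$ this is the case studied in \cite{cn1,os}. Here $H(\eta,\ell)$ has multiplicity $\ell-3c(\eta)+1$, and $V(\bb,j)$ has level $3\max\{c(\eta),n\}-2n+|j|$. The Steinberg representation of $G$ has the same conductors, except that $a(1)=2$. Its restriction thus follows the same pattern, with $H(1,\ell)$ occurring $\ell-1$ times for $\ell\geq 2$ and not at all for $\ell\leq1$.

For general $\chi$ of conductor at most $2$, summing the squares of the multiplicities up to level $2$ gives the intertwining numbers $1$, $2$, $3$, $7$, $10$ and $18$ found in \cite{par}. It is conjectured there that every principal series representation of $\GL(n,\R/\P^{\ell})$, with $\ell\geq2$, has a unique regular constituent, meaning one in which a cyclic matrix occurs, and that this has multiplicity one. The next result includes the case $n=3$.

\begin{corollary}
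Let $V$ be irreducible and generic, or a principal series representation, and let $\ell\geq2$. If $V^{K_{\ell}}\neq0$, then this representation of $K/K_{\ell}$ has exactly one regular constituent, and its multiplicity is one.
\end{corollary}
\begin{proof}
We saw in Section~\ref{sec:zero} that $V(\bb_{0},0)$ is regular. Only scalar matrices occur in the constituents of smaller level. In the other constituents of level $\ell$, Lemma~\ref{lem:rank} shows that each matrix is the sum of a scalar and a matrix of rank one.
\end{proof}

Finally, let $V$ be supercuspidal, twisted so that its conductor exponent $a$ is minimal. Its parameter is irreducible, so $d_{i}(\eta)=\max\{a/3,c(\eta)\}$ for each $i$ and $k(\eta)=0$. Substituting in Theorem~\ref{thm:main}, we see that the levels and multiplicities depend only on $a$.

\begin{corollary}
Let $V$ be supercuspidal, with conductor exponent $a$ minimal among its twists. Its restriction to $K$ is given by Theorem~\ref{thm:main} with $a(\bb)=\max\{a,3c(\eta),3n\}$ for a ball $\bb$ of radius $n$ containing $\eta$. Each $V(\bb,j)$ of level $\ell\geq2$ has dimension $q^{2\ell+n-5}(q^{2}-1)(q^{3}-1)$, unless $n=\ell=a/3$, when it has dimension $q^{3\ell-3}(q-1)^{2}(q+1)$.
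\end{corollary}

\end{document}
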